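# Non-crossing graphs: a short proof of the free interval theorem for minimal abelian semigroup actions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dirbák, Hric, Maličký, Snoha and Špitalský proved that if an abelian semigroup acts minimally on a compact Hausdorff space with a free interval, then the space is a finite disjoint union of circles and the acting maps are homeomorphisms. We give a one-page proof that quotes no result from dynamics. The method also shows that, without compactness, the acting maps are still homeomorphisms and the space is still locally homeomorphic to the line.

## 1. Introduction

A *free interval* in a space $X$ is an open subset homeomorphic to $(0,1)$. Semigroups act by continuous maps, which are not assumed to be invertible. An action is *minimal* if every orbit is dense. The main theorem of [2] is the following.

**Theorem A** (Dirbák, Hric, Maličký, Snoha, Špitalský). *Let an abelian semigroup act minimally on a compact Hausdorff space $X$ with a free interval. Then $X$ is a disjoint union of finitely many circles, and all the acting maps are homeomorphisms of $X$.*

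### Previous work

For a single map of a compact metrizable space, the theorem is due to Dirbák, Snoha and Špitalský [3, Theorem A]. They extended a result on graphs due to Blokh and to Balibrea, Hric and Snoha; see [3] for that history. Daghar [1] proved an analogue for a single map of a finitely Suslinian continuum.

The only earlier proof of the full theorem known to me is the original one. It has three stages (numbering follows the arXiv version).

1. Five lemmas about coverings of arcs, periodic points and minimal sets show that the acting maps are injective on free intervals [2, Lemmas 6–10]. This stage uses the periodic point lemma [3, Lemma A.1].
2. The free intervals are shown to have dense union [2, Lemma 11].
3. Global injectivity is proved by contradiction, on a minimal set of one acting map. This stage uses the redundant open set criterion of Kolyada, Snoha and Trofimchuk [7]. It also uses a theorem on the closure of the recurrent set [3, Theorem 20], proved by a method of Mai and Shao.

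### What is new

We replace all three stages, and the three results they import, by one observation. The graphs of distinct acting maps are disjoint, so a graph that starts between two others stays between them. It follows that an acting map which nearly fixes one point of the free interval nearly fixes any other given point of it. By minimality, each acting map $h$ therefore has approximate inverses, that is, $s_nh\to\mathrm{id}$ pointwise. Hence $h$ is injective.

Section 2 is the entire proof of Theorem A. Beyond elementary point-set topology, it uses only the classification of compact 1-manifolds in its last sentence, as does [2]: a compact Hausdorff space locally homeomorphic to $\mathbb R$ is a finite disjoint union of circles (see [4]).

One more short argument, in Section 3, gives an extension that appears to be new.

**Theorem A′.** *Let an abelian semigroup act minimally on a Hausdorff space $X$ with a free interval. Then every point of $X$ lies in a free interval, and all the acting maps are homeomorphisms of $X$.*

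Noncompact examples exist: the translations by $m-n\sqrt2$, with $m,n\in\mathbb N$, act minimally on $\mathbb R$.

For completeness, an appendix derives Theorems B, C and D of [2] from Theorem A.

### Sources of the ideas

Steps 1 and 4 below are standard facts (compare [2, Lemmas 2 and 4]), and we prove them in full. Ordering maps with non-crossing graphs by their values at one point is the idea behind Hölder's theorem on free group actions on the line; see [5]. Here we use it locally, for maps not known to be monotone. The conclusion of Step 3 is a form of rigidity in the sense of Glasner and Maon [6].

## 2. Proof of Theorem A

Let $S$ be the set of acting maps together with the identity. It is a commutative semigroup of continuous self-maps of $X$, and every orbit $Sz$ is dense. We write $fz$ for $f(z)$.

Fix a free interval $J$, identify it with $(0,1)$, and fix $x\in J$. An inequality between points of $X$ includes the assertion that they lie in $J$. Compact subintervals of $J$ are closed in $X$, since $X$ is Hausdorff. Steps 1–3 do not use compactness of $X$.

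**Step 1.** *If $f,g\in S$ agree at one point, then $f=g$.*

If $fz=gz$, then $f(sz)=s(fz)=s(gz)=g(sz)$ for all $s\in S$. So $f$ and $g$ agree on a dense set, and hence everywhere.

**Step 2.** *Let $f,g\in S$ satisfy $fx<gx$. Choose a compact interval $I\subset J$, with $x$ in its interior, so small that $f(I)\cup g(I)\subset J$. Then*

$$
u\big([fx,gx]\big)\subset[fux,\,gux]\qquad\text{for every }u\in S\text{ with }ux\in I. \tag{1}
$$

Let $k\in S$ satisfy $fx<kx<gx$. By Step 1,

$$
\{t\in I: ft<kt<gt\}=\{t\in I: ft\le kt\le gt\}.
$$

The left side is open in $I$, because $J$ is open in $X$. The right side is closed, being the preimage under $t\mapsto(t,kt)$ of the compact set $\{(t,y)\in I\times J: ft\le y\le gt\}$. Both sides contain $x$, so they equal $I$. Taking $t=ux$ gives

$$
u(kx)=k(ux)\in[fux,\,gux].
$$

Such points $kx$ are dense in $[fx,gx]$, so (1) follows by continuity of $u$.

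**Step 3.** *Every $h\in S$ is injective on $Y=\bigcup_{r\in S}r(J)$.*

The orbit of $hx$ is dense, and $x$ has a countable neighbourhood base. So there are $s_n\in S$ such that the maps $u_n=s_nh$ satisfy $u_nx\to x$.

Let $y\in J$ and $\varepsilon>0$. Choose $f,g\in S$ with $fx<y<gx$ and $gx-fx<\varepsilon$. By (1), for all large $n$,

$$
fu_nx\le u_ny\le gu_nx.
$$

The outer terms tend to $fx$ and $gx$, so $|u_ny-y|<\varepsilon$ for large $n$. Thus $u_ny\to y$. For $r\in S$ we then have $u_n(ry)=r(u_ny)\to ry$, so $u_n\to\mathrm{id}$ pointwise on $Y$.

If $a,b\in Y$ and $ha=hb$, it follows that $a=\lim s_nha=\lim s_nhb=b$.

**Step 4.** *Every $h\in S$ is onto. For every nonempty open $V\subset X$, there are $r_1,\dots,r_m\in S$ with $X=\bigcup_i r_i(V)$.*

The compact set $h(X)$ contains the dense orbit of $hx$, so $h(X)=X$. By minimality and compactness, $X=\bigcup_{i=1}^m e_i^{-1}(V)$ for some $e_1,\dots,e_m\in S$. Put $p=e_1\cdots e_m$ and $r_i=\prod_{j\ne i}e_j$. Since $p=r_ie_i$ for each $i$, we get $X=p(X)\subset\bigcup_i r_i(V)$.

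**Conclusion.** Step 4 gives $Y=X$. By Steps 3 and 4, every $h\in S$ is a continuous bijection of the compact Hausdorff space $X$, and hence a homeomorphism. The sets $h^{-1}(J)$ are therefore free intervals, and they cover $X$ by minimality. So $X$ is locally homeomorphic to $\mathbb R$, and is a disjoint union of finitely many circles. ∎

## 3. Proof of Theorem A′

Steps 1–3 remain valid, so we only need a substitute for Step 4.

Fix $h\in S$ and $y\in J$. Choose $f,g\in S$ with $fx<y<gx$, and let $u_n=hs_n$ be as in Step 3. Fix $n$ so large that (1) applies to $u_n$ and the interval

$$
W=(fu_nx,\,gu_nx)
$$

contains $y$. The map $u_n$ sends $[fx,gx]$ into $J$, and sends its end points to those of $W$. By the intermediate value theorem, the compact set $K=s_n([fx,gx])\subset Y$ satisfies $W\subset h(K)$.

Since $h$ is injective on $Y$, the open set $h^{-1}(W)\setminus K$ does not meet $Y$. But $Y\supset Sx$ is dense, so

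$$
h^{-1}(W)\subset K\subset Y.
$$

As $h$ and $y$ were arbitrary, $X=\bigcup_{h\in S}h^{-1}(J)\subset Y$. Hence every $h\in S$ is injective on $X$.

Because $K$ is compact, $h|_K$ is an embedding. Thus $h^{-1}$ is defined and continuous on the neighbourhood $W$ of $y$, and so on all of $J$. The open sets $h^{-1}(J)$ are therefore free intervals, and they cover $X$.

Finally, $J$ was an arbitrary free interval. So each $h^{-1}$ is defined and continuous on every free interval, and hence on $X$. ∎

## Appendix. The other theorems of [2]

Nothing here is needed for Theorems A and A′. The arguments for B and C are standard, and the argument for D follows [2]. Write $\mathbb T=\mathbb R/\mathbb Z$.

**Theorem B.** *If $X$ in Theorem A is connected, then the action is conjugate to an action on $\mathbb T$ by rotations.*

*Proof.* By Theorem A, $X$ is a circle and $S$ consists of homeomorphisms. By the Markov–Kakutani theorem, commuting continuous self-maps of a compact metric space have a common invariant Borel probability measure $\mu$.

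Every nonempty open set has positive measure, since finitely many of its preimages cover $X$. There are no atoms, since orbits are infinite and all points of an orbit have the same mass. So the distribution function of $\mu$ defines a homeomorphism $X\to\mathbb T$ carrying $\mu$ to arc length. Each acting map becomes a rotation or a reflection. A reflection agrees with the identity at some point, so Step 1 excludes it. ∎

**Theorem C.** *An abelian group $G$ has a faithful minimal action on a disjoint union of $\ell$ circles if and only if it has a subgroup $H$ of index $\ell$ isomorphic to a dense subgroup of $\mathbb T$.*

*Proof.* Such an action permutes the circles transitively, so the stabilizer $H$ of one circle has index $\ell$. It acts on that circle minimally, and faithfully by Step 1. By Theorem B, it is isomorphic to a dense subgroup of $\mathbb T$.

Conversely, let $\iota:H\to\mathbb T$ be an injective homomorphism with dense image. Give $G$ the discrete topology and form the topological group

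$$
Z=(G\times\mathbb T)\big/\{(a,-\iota a):a\in H\}.
$$

It contains $\mathbb T$ as an open subgroup of index $\ell$, so it is a disjoint union of $\ell$ circles. The natural map $G\to Z$ is injective, and its image meets each circle in a translate of $\iota(H)$. Hence $G$ acts faithfully and minimally on $Z$ by translations. ∎

**Theorem D.** *Let an abelian semigroup act on a compact Hausdorff space $X$, and let $M$ be a minimal set meeting a free interval $J$. Then $M$ lies in a closed, metrizable, locally connected subspace of $X$, and exactly one of the following holds:*

1. *$M$ is finite;*
2. *$M$ is a disjoint union of finitely many circles;*
3. *$M$ is nowhere dense, the set $A=\overline{\operatorname{conv}(M\cap J)}$ is an arc or a circle, and $M\cap A$ is a Cantor set.*

Here the convex hull is taken in $J$ and the closure in $X$.

*Proof.* Step 4 does not need a free interval, so it applies to $M$. Take a compact interval $B\subset J$ whose interior meets $M$. Then $M$ lies in a finite union $P=\bigcup_i r_i(B)$. Being a Hausdorff continuous image of a finite disjoint union of arcs, $P$ is compact, metrizable and locally connected.

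We use two observations.

- (a) If $V\ne\emptyset$ is open in $M$ and $h(V)$ is a point for some $h\in S$, then $M$ is finite. Indeed, Step 4 gives $M=h(M)=\bigcup_i r_ih(V)$ for finitely many suitable $r_i\in S$.
- (b) If a connected set $C\subset X$ misses two points $s<t$ of $J$ and meets $(s,t)$, then $C\subset(s,t)$. Indeed, $(s,t)$ is open and closed in $X\setminus\{s,t\}$.

If $M\cap J$ contains an arc, then Theorem A applied to $M$ gives case 2. Suppose that it contains no arc and that $M$ is infinite. By (a), $M$ has no isolated points. By (b), a connected subset of $M$ that meets $J$ is a point.

If $M$ had interior in $X$, then local connectedness of $P$ would give a nonempty connected open set $V\subset M$. Some $h(V)$ would meet $J$ and so be a point, contradicting (a). Thus $M$ is nowhere dense.

Let $a<b$ be the infimum and supremum of $M\cap J$ in $[0,1]$. We claim that, as $t\uparrow b$, the point $t\in J$ converges in $X$ to a point of $\overline{M\cap J}\setminus(a,b)$. This is clear if $b<1$. If $b=1$, choose $t_n\in M\cap J$ increasing to $1$ and converging in $P$ to some $z$; necessarily $z\notin J$. A connected neighbourhood of $z$ in $P$ contains all but finitely many $t_n$. By (b), it cannot miss points of $J$ arbitrarily close to $1$. This proves the claim.

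The same holds as $t\downarrow a$. So $A$ is an arc if the two limits differ, and a circle if they coincide. Its compact subset $M\cap A=\overline{M\cap J}$ has no isolated points and contains no arc, so it is a Cantor set. This is case 3.

The cases are exclusive: $M$ is infinite in cases 2 and 3, and $M\cap J$ contains an arc in case 2 but not in case 3. ∎
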